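\documentclass[10pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathcal M}
\newcommand{\E}{\mathcal E}
\newcommand{\A}{\mathcal A}
\newcommand{\G}{\mathcal G}
\newcommand{\K}{\mathcal K}
\newcommand{\X}{\mathcal X}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\w}{\mathbf w}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}
\title{Stationary reactive BGK models in a slab at every Knudsen number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
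We consider the inflow problem in a slab for two stationary BGK models of a reacting gas, one for slow and one for fast chemical reactions. Solutions were known to exist for large Knudsen numbers. We prove that they exist for every Knudsen number, for inflow data of any size and possibly infinite entropy. The fast model needs no smallness assumption, and for large Knudsen numbers its solution is unique among all mild solutions. For the slow model the reaction frequency is small, as in the earlier work, and we show that this condition cannot be dropped for solutions comparable to the data. The main step is a bound on the mass in the slab. It follows from the fact that a half-space flow with finite entropy production cannot accumulate infinite mass within a finite distance.
\end{abstract}
\maketitle

\section{Introduction}
The BGK model \cite{BGK} replaces the Boltzmann collision integral by relaxation towards a Maxwellian. Andries, Aoki and Perthame \cite{AAP} gave a consistent version for inert mixtures. For four species undergoing the reaction $A_1+A_2\rightleftharpoons A_3+A_4$, Groppi and Spiga \cite{GS} extended it to slow reactions, and Groppi, Rjasanow and Spiga \cite{GRS} proposed a model for fast reactions.

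The existence theory of these two models began with Kim, Lee and Yun \cite{KLY}, who solved the stationary inflow problem in a slab for large Knudsen numbers. In that regime the solution is a perturbation of free streaming. Outside it there is a different difficulty. The collision frequencies are proportional to the densities, while the conservation laws control only fluxes. They do not prevent the gas from forming a cold layer of arbitrarily large mass. In this paper we exclude such layers and so remove the restriction on the Knudsen number.

Section 2 recalls the models and Section 3 states the results. In Section 4 we estimate the macroscopic parameters at bounded optical distance from a wall. In Section 5 we bound the optical thickness of the slab. Section 6 sets up the fixed point problem and proves existence, and Section 7 proves uniqueness. Section 8 shows how the slow model can break down.

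\section{BGK models for chemically reacting gases}
We follow the formulation in \cite{KLY}, with Boltzmann's constant equal to one.\smallskip

\noindent$\bullet$ {\bf Physical and chemical constants:} The Knudsen number is $\tau>0$. The masses satisfy $m_1+m_2=m_3+m_4=M$, and $\mu_{ij}=m_im_j/(m_i+m_j)$. We put $\lambda_1=\lambda_2=-\lambda_3=-\lambda_4=1$. The bond energies $E_i\ge0$ satisfy $\Delta E=-\sum\lambda_iE_i>0$. The elastic coefficients satisfy $0<\chi_{ij}=\chi_{ji}\le\nu_{ij}$.\smallskip

\noindent$\bullet$ {\bf Macroscopic fields:} For $f=(f_1,\dots,f_4)$ let
\[
n^{(i)}=\int f_i\,dv,\qquad n^{(i)}U^{(i)}=\int vf_i\,dv,\qquad 3n^{(i)}T^{(i)}=m_i\int|v-U^{(i)}|^2f_i\,dv,
\]
and let $\rho^{(i)}=m_in^{(i)}$, $W^{(i)}=\frac12m_i\int|v|^2f_i\,dv$. The global fields are
\[
n=\sum n^{(i)},\qquad U=\frac{\sum\rho^{(i)}U^{(i)}}{\sum\rho^{(i)}},\qquad nT=\sum n^{(i)}T^{(i)}+\frac13\sum\rho^{(i)}|U^{(i)}-U|^2 .
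\]
We call $\w[f]=\big(\int(1,v,|v|^2)f_i\,dv\big)_{i}\in\R^{20}$ the \emph{moments} of $f$. The open set on which all $n^{(i)}$ and $T^{(i)}$ are positive is denoted by $\cO$.\smallskip

Both models have the form
\begin{equation}\label{eq}
v_1\partial_xf_i=\frac{\nu_i}{\tau}(\M_i-f_i)\quad\text{on }[0,1]\times\R^3,\qquad
\M_i=n_i\Big(\frac{m_i}{2\pi T_i}\Big)^{3/2}e^{-m_i|v-U_i|^2/2T_i},
\end{equation}
with $f_i(0,v)=f_{i,L}(v)$ for $v_1>0$ and $f_i(1,v)=f_{i,R}(v)$ for $v_1<0$.

\subsection{BGK model for slow chemical reaction}
Write $\kappa=\nu_{12}^{34}\ge0$ for the reaction frequency and $\zeta=\Delta E/T$. With the upper incomplete gamma function $\Gamma$, the reaction rates are
\[
\cS_+=\frac{2\kappa}{\sqrt\pi}\Gamma(\tfrac32,\zeta)n^{(1)}n^{(2)},\qquad
\cS_-=\frac{2\kappa}{\sqrt\pi}\Gamma(\tfrac32,\zeta)e^{\zeta}\Big(\frac{\mu_{12}}{\mu_{34}}\Big)^{3/2}n^{(3)}n^{(4)},\qquad \cS=\cS_--\cS_+ .
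\]
The frequency $\nu_i$ is $\sum_j\nu_{ij}n^{(j)}$, plus $\cS_+/n^{(i)}$ for $i=1,2$ and plus $\cS_-/n^{(i)}$ for $i=3,4$. The parameters of $\M_i$ are given by
\begin{equation}\label{slow}
\begin{aligned}
n_i&=n^{(i)}+\lambda_i\cS/\nu_i,\\
m_in_iU_i&=\rho^{(i)}U^{(i)}+\frac2{\nu_i}\sum_j\chi_{ij}\mu_{ij}n^{(i)}n^{(j)}(U^{(j)}-U^{(i)})+\frac{\lambda_i\cS}{\nu_i}m_iU,\\
\tfrac32n_iT_i+\tfrac12m_in_i|U_i|^2&=W^{(i)}+(J_i+\lambda_i\cS\varepsilon_i)/\nu_i,
\end{aligned}
\end{equation}
where
\begin{align*}
J_i&=\sum_j\frac{\chi_{ij}\mu_{ij}}{m_i+m_j}n^{(i)}n^{(j)}\Big[6(T^{(j)}-T^{(i)})+2(m_iU^{(i)}+m_jU^{(j)})\cdot(U^{(j)}-U^{(i)})\Big],\\
\varepsilon_i&=\frac12m_i|U|^2+\frac32T+\frac{M-m_i}{M}\,T\Big(\frac{\zeta^{3/2}e^{-\zeta}}{\Gamma(\frac32,\zeta)}-\frac{1-\lambda_i}2\zeta\Big).
\end{align*}
One always has $n_i>0$. The \emph{domain} of the model is the open subset of $\cO$ on which all $T_i$ are positive. For $\kappa=0$ we recover the model of \cite{AAP}, which we call the \emph{inert model}. Its domain is all of $\cO$ (Lemma \ref{alg}).

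\subsection{BGK model for fast chemical reaction}
Here $\nu_i=\sum_j\nu_{ij}n^{(j)}+\nu_{34}^{12}\,r_i$ with $\nu_{34}^{12}\ge0$ and
\[
(r_1,r_2)=(\mu_{34}/\mu_{12})^{3/2}e^{-\Delta E/T}(n^{(2)},n^{(1)}),\qquad(r_3,r_4)=(n^{(4)},n^{(3)}).
\]
The Maxwellians share the velocity $\tilde U=\sum\nu_i\rho^{(i)}U^{(i)}/\sum\nu_i\rho^{(i)}$ and a temperature $\tilde T$, and
\begin{equation}\label{fast}
\nu_i(n_i-n^{(i)})=\lambda_i\xi,\qquad
\frac32\tilde T\sum\nu_in^{(i)}=\sum\nu_in^{(i)}\Big[\frac{m_i}2|U^{(i)}-\tilde U|^2+\frac32T^{(i)}\Big]+\xi\Delta E .
\end{equation}
The number $\xi$ is fixed by the mass action law
\begin{equation}\label{mal}
\frac{n_1n_2}{n_3n_4}=\Big(\frac{\mu_{12}}{\mu_{34}}\Big)^{3/2}e^{\Delta E/\tilde T}.
\end{equation}
On the interval of $\xi$ where $\tilde T$ and all $n_i$ are positive, $\log\frac{n_1n_2}{n_3n_4}-\Delta E/\tilde T$ has positive derivative and range $\R$. So the parameters are smooth functions on $\cO$, which is the domain of this model.

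\section{Main result}
Let $L^1_2=L^1(\R^3;(1+|v|^2)dv)$ and $f_{i,LR}=f_{i,L}1_{v_1>0}+f_{i,R}1_{v_1<0}$. We use the following conditions, each for $i=1,\dots,4$.\smallskip

\noindent$\bullet$ (A) $0\le f_{i,LR}\in L^1_2$ and $f_{i,L}\not\equiv0$.

\noindent$\bullet$ (F) Finite energy flux: $|v_1|f_{i,LR}\in L^1_2$.

\noindent$\bullet$ (V) No vertical inflow: $\int_{\R^2}v_jf_{i,LR}\,dv_2dv_3=0$ for $j=2,3$ and almost every $v_1$.

\begin{definition}
Put $x_v=0$ for $v_1>0$ and $x_v=1$ for $v_1<0$. A \emph{mild solution} is a nonnegative $f\in L^\infty(0,1;L^1_2)^4$ whose moments lie in the domain of the model and which satisfies
\begin{equation}\label{mild}
f_i(x,v)=e^{-\frac1{\tau v_1}\int_{x_v}^x\nu_i}f_{i,LR}(v)+\frac1{\tau v_1}\int_{x_v}^xe^{-\frac1{\tau v_1}\int_z^x\nu_i}\,\nu_i(z)\M_i(z,v)\,dz .
\end{equation}
\end{definition}

\begin{theorem}\label{Tslow}
Assume {\rm(A)} and one of {\rm(F), (V)}. For every $\tau_0>0$ there is $\epsilon>0$ such that the slow model has a mild solution whenever $\tau\ge\tau_0$ and $0\le\kappa<\epsilon$.
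\end{theorem}

\begin{theorem}\label{Tfast}
Assume {\rm(A)} and one of {\rm(F), (V)}. Then the fast model has a mild solution for every $\tau>0$. For each $\tau_0>0$, the moments of all mild solutions with $\tau\ge\tau_0$ lie in one compact subset of $\cO$. For large $\tau$ there is exactly one mild solution.
\end{theorem}

\begin{theorem}\label{Trare}
Assume only {\rm(A)}, and consider the fast model or the slow model with any $\kappa$. Let $\K$ be a compact subset of the domain with $\w[f_{LR}]$ in its interior. For large $\tau$ there is exactly one mild solution with moments in $\K$.
\end{theorem}

\begin{theorem}\label{Tneg}
Let $\kappa>0$ and $K\ge1$. There are $\theta,\delta>0$ with the following property. Suppose that the $f_{i,LR}$ have unit densities and kinetic energies $\theta,\theta,\delta\theta,\theta$. Then for no $\tau$ does the slow model have a mild solution whose $n^{(i)}$ and $W^{(i)}$ stay within a factor $K$ of these values.
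\end{theorem}

The theorems of \cite{KLY} assume (V) and $f_{i,LR},\,f_{i,LR}/|v_1|\in L^1_2$, and their temperature bound needs inflow of every species through both walls. They require $\tau$ large, and $\kappa$ small for the slow model. Uniqueness is proved there among solutions that obey prescribed moment bounds. So Theorems \ref{Tslow} and \ref{Tfast} cover all the data of \cite{KLY}, and also data that drive a shear flow. The bounds in \cite{KLY} imply those of Theorem \ref{Tneg} with $K=4$. Hence the theorem of \cite{KLY} for the slow model is false without smallness of $\kappa$.

\begin{remark}
We do not prove uniqueness for small $\tau$. Our $\epsilon$ depends on $\tau_0$. Data satisfying neither (F) nor (V) are treated only for large $\tau$. Theorem \ref{Tneg} does not exclude solutions whose moments are far from those of the data.
\end{remark}

The key difficulty is to bound the optical thickness $\ell=\tau^{-1}\int_0^1n\,dx$. If it were unbounded, we would obtain a flow on an optical half-line with finite physical length and finite entropy production. Such a flow must cool to zero temperature, and all its conserved fluxes except the pressure must vanish. The entropy flux $Z$ is then controlled by the entropy production and by the energy flux $q_+$ of fast particles. Let $B$ denote a regularized inverse temperature. We show that $\min\{Z^2/q_+,\frac43BZ\}$ is bounded, whereas finiteness of the physical length forces it to infinity. No entropy condition on the data is needed because we use only the entropy of particles that have already collided.

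We close with the related literature. Ukai \cite{Ukai} treated the one-species BGK model on an interval with large boundary data by a Schauder type argument, and Evans and Menegaki \cite{EM} treated diffusive walls. The contraction method of \cite{KLY} goes back to Bang and Yun \cite{BY}; see also \cite{BrY}. Hwang and Lee \cite{HL} applied it to relativistic inert mixtures with small constant collision frequencies, without a condition at $v_1=0$. Choi and Song \cite{CS} recently constructed large solutions of the time-dependent one-species problem with collision frequency equal to the density. We know of no earlier result for the reactive models beyond large $\tau$.

For the Boltzmann equation in a slab, Arkeryd and Nouri handle the mass by truncating small velocities \cite{AN1} or by prescribing a weighted mass \cite{AN2}. The optical variable and the use of fluxes and entropy production as a priori bounds are classical, and are central in \cite{AN2,AN3}. Comparing a flux with its dissipation is familiar from linear half-space problems \cite{BCN}. Lemma \ref{alg}(3) is a quantitative form of the H-theorem of \cite{AAP}.

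\section{Estimates of the macroscopic parameters}
In Sections 4 and 5 the model is the fast or the inert one, (A) holds, and $\tau\ge\tau_0$. If (F) fails, we assume (V) and consider only solutions \emph{without vertical flow}, meaning that the second and third components of every $U^{(i)}$ vanish. Positive constants $c,C$ depend only on $\tau_0$, the data and the physical constants. We write $X\asymp Y$ for $cY\le X\le CY$. The two sections prove the following estimate.

\begin{proposition}\label{main}
The moments of all such mild solutions lie in one compact subset of $\cO$.
\end{proposition}

\subsection{The reference equilibrium}
In these two sections we divide $f_i$, $\M_i$ and the data by $m_i^3$, and put $\av\psi=\sum_im_i^3\int\psi_i\,dv$. The macroscopic fields keep their values, and operations on families are componentwise. Let $W_i=\frac12m_i|v|^2$ and $a_i=\nu_i/n$. Then $0<a_-\le a_i\le a_+$ for constants $a_\pm$.

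A \emph{collision invariant} is a family $\phi_i=\alpha_i+m_i\alpha'\cdot v+\alpha''(W_i+E_i)$, where $\sum\lambda_i\alpha_i=0$ is required in the fast model. By \eqref{slow} and \eqref{fast},
\begin{equation}\label{cons}
\av{a\phi(\M-f)}=0 .
\end{equation}
An \emph{equilibrium} is a family of Maxwellians with common velocity and temperature, which in the fast model also satisfies \eqref{mal}. With our normalization, its logarithm is a collision invariant.

In the fast model put $\E=\A=\M$. In the inert model let $\E_i$ and $\A_i$ be the Maxwellians with parameters $(n^{(i)},U,T)$ and $(n^{(i)},U^{(i)},T^{(i)})$. In both cases $\E$ is an equilibrium. We denote its densities, velocity and temperature by $N_i$, $V$, $\Theta$, and put $N=\sum N_i$, $\beta=1/\Theta$. Finally, let
\[
\eta(s)=s\log s-s,\qquad h(s|r)=\eta(s)-s\log r+r\ge0,\qquad\bar T=\frac1n\sum n^{(j)}T^{(j)} .
\]

\begin{lemma}\label{alg}
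For moments in $\cO$ the following hold.
\begin{enumerate}
\item $N\asymp\av\M\asymp n$, \ $\av{(1+|v|^2)\M}\asymp\av{(1+|v|^2)f}$, \ and $nV_1^2\le C\av{v_1^2f}$.
\item $T_i\ge c\bar T$.
\item $\av{a(\eta(\A)-\eta(\M))}\ge c\av{h(\A|\E)+h(\M|\E)}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (1) follows from \eqref{cons} and the Cauchy--Schwarz inequality.

In the fast model both sides of (3) vanish. Also $-\xi\le\min(\nu_3n_3,\nu_4n_4)\le Cn^2e^{-\Delta E/2\tilde T}\le Cn^2\tilde T$ by \eqref{mal}. So \eqref{fast} gives (2).

In the inert model put $\gamma_j=n^{(j)}/n$ and $\pi_{ij}=\chi_{ij}n^{(j)}/\nu_i\asymp\gamma_j$, so that $\sum_j\pi_{ij}\le1$. Let
\[
z_{ij}=\frac{2m_j(U^{(j)}-U^{(i)})}{m_i+m_j},\qquad p_{ij}=\frac{4m_im_j\pi_{ij}}{(m_i+m_j)^2}\quad(j\ne i),\qquad p_{ii}=1-\sum_{j\neq i}p_{ij}\ge\pi_{ii},
\]
and $\bar T_i=\sum_jp_{ij}T^{(j)}$. Then \eqref{slow} reads
\begin{equation}\label{aap}
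U_i=U^{(i)}+\sum_j\pi_{ij}z_{ij},\qquad T_i=\bar T_i+\frac{m_i}3\Big(\sum_j\pi_{ij}|z_{ij}|^2-\Big|\sum_j\pi_{ij}z_{ij}\Big|^2\Big).
\end{equation}
Since $z_{ii}=0$, the bracket is at least $\pi_{ii}\sum_j\pi_{ij}|z_{ij}|^2$. Since $p_{ij}\ge c_0\gamma_j$ for some $c_0>0$, part (2) follows.

Write $p_{ij}=c_0\gamma_j+(p_{ij}-c_0\gamma_j)$. Concavity of the logarithm gives
\[
\log\bar T_i\ge\sum_jp_{ij}\log T^{(j)}+c_0\sum_j\gamma_j\log(\bar T/T^{(j)}).
\]
The last sum is nonnegative and $a_i\gamma_ip_{ij}$ is symmetric. Hence
$\sum a_i\gamma_i\log(\bar T_i/T^{(i)})\ge c\sum\gamma_j\log(\bar T/T^{(j)})$.
For an index with $\gamma_i\ge\frac14$ we have $\bar T_i\le C\bar T$ and $T_i-\bar T_i\ge c(T-\bar T)$. Thus $\log(T_i/\bar T_i)\ge c\log(T/\bar T)$ for this index, and $T_i\ge\bar T_i$ for the others. Adding the two estimates,
\[
\av{a(\eta(\A)-\eta(\M))}=\frac32\sum a_in^{(i)}\log\frac{T_i}{T^{(i)}}\ge c\cdot\frac32\sum n^{(i)}\log\frac T{T^{(i)}}=c\av{h(\A|\E)} .
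\]
By \eqref{cons}, the left side also equals $\av{a\,h(\A|\E)}-\av{a\,h(\M|\E)}$. So $\av{h(\M|\E)}\le C\av{h(\A|\E)}$, and (3) follows.
\end{proof}

\subsection{Fluxes and entropy production}
A mild solution has bounded moments and satisfies $f_i\ge e^{-C'/|v_1|}f_{i,LR}$ for some $C'$. Its moments therefore stay in a compact subset of $\cO$, which for now depends on the solution. So $\M$ has a Gaussian bound and the moments are continuous. In the optical variable $y=\tau^{-1}\int_0^xn\in[0,\ell]$ we have
\begin{equation}\label{opt}
v_1\partial_yf=a(\M-f),\qquad\int_0^\ell\frac{dy}n=\frac1\tau\le C .
\end{equation}
Write $f=b+g$ for the two terms of \eqref{mild}, and $b=b^L+b^R$ according to the wall of entry. The collided part is
\begin{equation}\label{ker}
g(y,v)=\int_0^\ell k(y,z,v_1)\M(z,v)\,dz,\qquad k=1_{(y-z)v_1>0}\frac{a(z)}{|v_1|}e^{-\frac1{v_1}\int_z^ya}.
\end{equation}
We have $k\le a_+/|v_1|$ and $\int k\,dz\le1$. Both $f$ and $g$ satisfy
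\begin{equation}\label{down}
f(y',v)\ge e^{-a_+|y'-y|/|v_1|}f(y,v)\qquad\text{if }(y'-y)v_1\ge0 .
\end{equation}

By \eqref{cons}, the fluxes $\av{v_1\phi g}$ satisfy $\av{v_1\phi g}'=\av{a\phi b}$, and the pressure $P=\av{mv_1^2f}$ is constant. Put $Q=2+\int_0^\ell\av{|v|^2b}\,dy$. Note that $\int_0^\ell b\,dy\le|v_1|f_{LR}/a_-$. Taking $\phi=1$ and $\phi=W+E$, and evaluating $P$ at $y=0$ with the Cauchy--Schwarz inequality, we obtain
\begin{equation}\label{out}
\av{|v_1|(g(0)+g(\ell))}\le C,\qquad\av{|v_1||v|^2(g(0)+g(\ell))}\le CQ,\qquad c\le P\le C\sqrt Q .
\end{equation}
Define
\begin{align*}
H&=\av{v_1\eta(g)},&\sigma&=\av{a(h(\M|g)+\eta(g)-\eta(\M))},\\
D&=\av{h(g|\E)+h(\M|\E)+h(\M|g)+b\log^-\E},&\Lambda&=\av{b(\log^+\max_v\E+\log^+\max_v\A)} .
\end{align*}
Here $\log^\pm=\max(\pm\log,0)$. Since $(g-\M)\log g=h(\M|g)+\eta(g)-\eta(\M)$, we have $H'=-\sigma$.

We shall use Young's inequality
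\begin{equation}\label{young}
ts\le h(s|r)+r(e^t-1),\qquad t\in\R .
\end{equation}
Together with $e^t-1-t\le t^2e^{|t|}$ it gives, for families $\psi\ge0$, $\X>0$ and a number $t>0$,
\begin{equation}\label{young2}
\av{\psi|g-\X|}\le t^{-1}\av{h(g|\X)}+t\av{\psi^2e^{t\psi}\X}.
\end{equation}

\begin{lemma}\label{close}
Let $\varphi=1+\beta|v-V|^2$ and $\vartheta^2=\Theta+V_1^2$.
\begin{enumerate}
\item $\av{\varphi(|g-\E|+|\M-\E|)}\le C(\sqrt{ND}+D)$. In particular $\av{\varphi(g+\M)}\le C(N+D)$.
\item If $D\le N/8$, then $N\vartheta^2\le CP$ and $N\vartheta\le C\av{|v_1|g}$.
\item $\beta\av{|v-V|^2b}\le C\big(D+\av{b\log^+\max_v\E}\big)$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), apply \eqref{young2} to $g$ and to $\M$, with $\psi=\varphi$, $\X=\E$ and $t=\min(c,\sqrt{D/N})$. For (2), the set $\{|v_1|\ge c\vartheta\}$ carries at least half the mass of each $\E_i$ when $c$ is small. By \eqref{young} with $t=-1$ we have $\E\le2g+2h(g|\E)$. So $g$ has mass at least $N/4-D\ge N/8$ on this set. Part (3) follows from $-\log\E=\frac12\beta m|v-V|^2-\log\max_v\E$.
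\end{proof}

Let $\omega(d)=(1+d)\av{e^{-a_-d/|v_1|}f_{LR}}$. By (A), $\omega$ is bounded and integrable on $[0,\infty)$ and tends to zero.

\begin{lemma}\label{ent}
Wherever $D<\infty$ we have
\begin{equation}\label{sig}
cD-C\Lambda\le\sigma\le CD,\qquad\av{a(h(g|\A)+b\log^-\A)}\le\sigma+C\Lambda .
\end{equation}
Moreover, for every $\delta>0$,
\begin{equation}\label{Lam}
n\le CQ^2e^{Cy}(1+D),\qquad\Lambda\le\delta D+C_\delta\big(\omega(y)+\omega(\ell-y)\big)\log Q .
\end{equation}
\end{lemma}
\begin{proof}
In both models $\av{a(f-\A)\log\A}=0$. This and \eqref{cons} give the two expressions
\begin{align*}
\sigma&=\av{a(h(\M|g)+h(g|\A)-b\log\A)}+\av{a(\eta(\A)-\eta(\M))}\\
&=\av{a(h(\M|g)+h(g|\E)-b\log\E-h(\M|\E))}.
\end{align*}
We also have
\[
\av{h(g|\E)-b\log\E}=\av{h(g|\A)-b\log\A}+\av{h(\A|\E)} .
\]
This is trivial in the fast model, and in the inert model it holds because $f_i$ and $\A_i$ have the same moments. These identities and Lemma \ref{alg}(3) prove \eqref{sig}.

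Suppose that species $i$ has nonzero inflow through a wall at optical distance $d$. Keeping only the particles with $|v_1|$ above a small fixed value, we get
\begin{equation}\label{var}
n^{(i)}\ge ce^{-Cd},\qquad n^{(i)}T^{(i)}\ge c\inf_{u\in\R^3}\int|v-u|^2b_i\,dv\ge ce^{-Cd}.
\end{equation}
Put $X=2+n+\beta$. Lemma \ref{close}(3) gives $\beta\le Ce^{Cd}(D+\log X)$, and Lemma \ref{close}(2) gives $n\le C(D+Q\beta)$. Hence $X\le CQe^{Cd}(1+D+\log X)$, and so $X\le CQ^2e^{Cd}(1+D)$. By (A) we may take $d=y$, which proves the bound on $n$. Since also $1/T^{(i)}\le Ce^{Cd}n$, this species and this wall contribute at most
\[
C\av{e^{-a_-d/|v_1|}f_{LR}}\big(\log Q+d+\log(1+D)\big)
\]
to $\Lambda$. Finally, $\log(1+D)\le\delta'D+C_{\delta'}$ for every $\delta'>0$.
\end{proof}

\begin{lemma}\label{glob}
We have $Q+P+\int_0^\ell D\,dy\le C$.
\end{lemma}
\begin{proof}
Use $-\eta(g)\le r-g\log r$ with $r=Q^{-2}e^{-|v|^2/Q}$. By \eqref{out},
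\[
\int_0^\ell\sigma\,dy=-\av{|v_1|\eta(g(0))}-\av{|v_1|\eta(g(\ell))}\le C\log Q .
\]
Lemma \ref{ent} gives $\int_0^\ell(D+\Lambda)\,dy\le C\log Q$. It remains to bound $Q$, which is immediate under (F).

Otherwise $|V|=|V_1|$. Let $\G_0=\{y:n\ge1,\ D\le\delta_0\}$, where $\delta_0$ is so small that $D\le N/8$ on $\G_0$. By \eqref{opt}, the complement of $\G_0$ has measure at most $C\log Q$. On $\G_0$, Lemma \ref{close}(2) and (3) give $\av{|v|^2b}\le CP(D+\Lambda+\av b)$. Elsewhere $\av{|v|^2b}\le C$. Thus $Q\le C\sqrt Q\log Q$.
\end{proof}

\subsection{Pointwise bounds}
\begin{lemma}\label{loc}
For each $Y>0$ there is a compact set $\K_Y\subset\cO$, independent of the solution, that contains $\w[f(y)]$ for $0\le y\le\min(Y,\ell)$.
\end{lemma}
\begin{proof}
Constants may now depend on $Y$. Let $\psi$ be $1$ or $1+|v|^2$. Write the mild formula on an interval $[0,r]$ and split at $|v_1|=\delta\le1$. For $y\le r$ this gives
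\begin{equation}\label{split}
\av{\psi f(y)}\le C+\av{1_{v_1<0}\psi f(r)}+C\delta\sup_{i,\ z\le r,\ |v_1|\le1}\int\psi\M_i\,dv_2dv_3+\frac C\delta\int_0^r\av{\psi\M}\,dz .
\end{equation}
On $[0,\min(Y+2,\ell)]$ we have $\int n\,dy\le C$ by \eqref{Lam} and Lemma \ref{glob}. There also $n^{(i)}\ge c$ and $T^{(i)},T_i\ge c/n$, by \eqref{var} and Lemma \ref{alg}(2). If $\ell\le Y+2$, take $r=\ell$. Otherwise take $r\in[Y+1,Y+2]$ with $n(r)\le C$. With $\psi=1$, the maximum $A$ of $n$ on $[0,r]$ satisfies $A\le C+C\delta A^{3/2}+C/\delta$. If $A\ge1$, the choice $\delta=A^{-3/4}$ gives $A\le C$.

Hence $T^{(i)},T_i\ge c$ on $[0,r]$. The first components of $U^{(i)}$ and $U_i$ are bounded there, since $P\le C$. So a fixed fraction of the energy of $\M_i$ lies in $\{v_1\le-1\}$, and by \eqref{ker} and \eqref{out},
\[
\int_0^r\av{|v|^2\M}\,dz\le C\av{|v_1||v|^2g(0)}\le C .
\]
Now let $\psi=1+|v|^2$. By Lemma \ref{alg}(1), $\int_0^r\av{\psi f}\,dz\le C$. If $r<\ell$, replace $r$ by a point of $[Y,Y+1]$ where $\av{\psi f}\le C$. The supremum in \eqref{split} is at most $C\max_{[0,r]}\av{\psi f}$. A small fixed $\delta$ therefore bounds this maximum.
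\end{proof}

\section{The optical thickness is bounded}
By Lemma \ref{loc}, Proposition \ref{main} follows once $\ell\le C$. Throughout this section we suppose that there are solutions $f^k$ with $\ell_k\to\infty$, and we derive a contradiction.

\subsection{A flow on the half-line}
\begin{lemma}\label{lim}
There is a solution $f=b+g$ of $v_1\partial_yf=a(\M-f)$ on $[0,\infty)$, with continuous moments in $\cO$, with $b=b^L$, and with $g$ given by \eqref{ker} for $\ell=\infty$, such that
\begin{equation}\label{half}
\int_0^\infty\Big(D+\frac1n\Big)dy<\infty,\qquad\av{|v_1|(1+|v|^2)f(0)}<\infty .
\end{equation}
\end{lemma}
\begin{proof}
The moments of $f^k$ are equicontinuous on each $[0,Y]$. To see this, write the mild formula on $[0,Y+1]$ and use Lemma \ref{loc}. The left inflow term and the integral term change by at most $C_Y\min(1,|y-y'|/|v_1|)(f_{LR}+e^{-c_Y|v|^2})$ between $y$ and $y'$. The term coming from $Y+1$ is uniformly Lipschitz in $L^1_2$, because $|v_1|^{-1}e^{-a_-/|v_1|}\le C$.

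So along a subsequence the moments converge locally uniformly. The limit determines $a$ and $\M$, and hence $b$ and $g$. We claim that $f^k(y)\to(b+g)(y)$ in $L^1_2$ for each $y$. Dominated convergence handles $b^k$ and the part of \eqref{ker} with $z\le Y$. The rest of $g^k$ is
\[
r^{k,Y}(y,v)=1_{v_1<0}\exp\Big(-\frac1{|v_1|}\int_y^Ya^k\Big)g^k(Y,v),\qquad y<Y .
\]
It suffices to show that $r^{k,Y}(y)\to0$ in $L^1_2$ as $Y\to\infty$, uniformly for large $k$.

Since $P\le C$, we have $\av{r^{k,Y}(y)}\le C(Y-y)^{-2}$. For $R\ge1$, \eqref{down} and \eqref{out} give $\av{1_{|v_1|>R}|v|^2r^{k,Y}(y)}\le C_y/R$. Given $y_1>y$, the set $\G_0$ from the proof of Lemma \ref{glob} contains a point $y'\in[y_1,y_1+C]$. At this point $\av{|v-V|^2g^k}\le C$ by Lemma \ref{close}, and $|V|\le C_{y_1}$ by Lemma \ref{loc}. Therefore
\[
\av{1_{|v_1|\le R}|v|^2r^{k,Y}(y)}\le e^{-a_-(y_1-y)/R}\big(C+C_{y_1}(Y-y_1-C)^{-2}\big).
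\]
Letting $Y$, $y_1$ and $R$ tend to infinity in this order proves the claim. So $b+g$ has the limiting moments and is a solution.

Now \eqref{half} follows from Fatou's lemma, \eqref{opt}, \eqref{out} and Lemma \ref{glob}. For the incoming part of $f(0)$, note that $v_1f_L\le a_+\int_0^\infty b\,dy$.
\end{proof}

From now on $f$ is this solution, and constants may depend on it. By \eqref{down} and \eqref{half}, the fluxes $\av{v_1\phi f}$ of collision invariants converge absolutely. They are constant in $y$, and $P>0$. Lemmas \ref{close} and \ref{ent} are pointwise statements. They remain valid with $Q$ a constant and without the term $\omega(\ell-y)$. Put
\[
\G=\{y\ge Y_0:D(y)\le1\}.
\]
Here $Y_0$ is so large that $|[Y_0,\infty)\setminus\G|\le\frac12$, and we shall increase it finitely many times. The symbol $o(1)$ refers to $y\to\infty$.

\subsection{The flow becomes cold}
Let $F=\av{\sqrt m\,|v_1|g}$ and $B=\pi F^2/(2P^2)$.

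\begin{lemma}\label{cold}
We have $B\to\infty$ and $N\to\infty$. On $[Y_0,\infty)$,
\begin{equation}\label{B}
1/B\in L^1,\qquad|(\log B)'|\le C(\sqrt D+D).
\end{equation}
On $\G$ we have $N\asymp\beta=(1+o(1))B$, $N|V_1|\le C$, $|V|\le C$, and
\begin{equation}\label{good}
\av b\le C\Theta D,\qquad\av{\varphi|f-\E|}\le C\sqrt{ND},\qquad|P-N\Theta|\le C\big(NV_1^2+\sqrt{\Theta D}\big).
\end{equation}
\end{lemma}
\begin{proof}
We always have $F\le C\sqrt N$. Let $y$ be large and $D\le N/8$. Since $\av{v_1^2b}\to0$, Lemma \ref{close}(1) gives $P\le C\av{v_1^2g}\le CN\vartheta^2$. With Lemma \ref{close}(2) this yields $N\vartheta^2\asymp1$ and $F\asymp\sqrt N$. Since $F'=\av{a\sqrt m\sgn(v_1)(\M-g)}$, for all large $y$ we get
\begin{equation}\label{F}
|F'|\le C\av{|\M-g|}\le C(\sqrt{ND}+D)\le C(F\sqrt D+D).
\end{equation}
So $\log(1+F)$ is uniformly continuous. By \eqref{half}, the set $\{D>N/8\}$ has finite measure and $(1+F)^{-2}$ is integrable. Hence $F\to\infty$ and $N\to\infty$, and \eqref{B} follows.

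On $\G$ we have $\av{|v_1||g-\E|}\le C\vartheta\sqrt{ND}\le C$. As $\av{v_1f}$ is constant and $\av{v_1\E}=NV_1$, we find $N|V_1|\le C$. Consequently $N\Theta\asymp1$ and
\begin{equation}\label{v1}
v_1^2\le C\Theta\varphi\qquad\text{on }\G .
\end{equation}
Choose $v_*>0$ such that every $f_{i,L}$ has positive mass in $\{v_1>v_*\}$. On that set $\log^-\E\ge c\beta$. The attenuation factor in $b$ increases with $v_1$, so $\av b\le C\av{1_{v_1>v_*}b}\le C\Theta D$. Lemma \ref{close}(3) then gives $\av{\varphi b}\le CD$. The rest of \eqref{good} follows from Lemma \ref{close}(1) and \eqref{v1}. In the same way,
\[
F=\sqrt{2/\pi}\,N\sqrt\Theta+O(1)=(1+o(1))\sqrt{2/\pi}\,P\sqrt\beta,
\]
which says that $B=(1+o(1))\beta$.

It remains to bound $V$. Fix $y_0\in\G$, and let $\psi(v)=\min(1,|v-V(y_0)|)$ and $u=\av{\sqrt m\,|v_1|\psi g}/F$. Then
\[
u'=F^{-1}\av{a\sqrt m\sgn(v_1)(\psi-u)(\M-g)} .
\]
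Off $\G$, \eqref{F} gives $|u'|\le CD$. On $\G$ we have $|u-\psi(V)|\le CF^{-1}\av{|v_1||v-V|g}\le C\sqrt\Theta$. Hence $|\psi-u|\le C\sqrt\Theta\,\varphi$ and $|u'|\le C\sqrt{D/B}$. Both bounds on $u'$ are integrable and independent of $y_0$. If $y_0$ is large, it follows that $\psi(V(y))<1$ for all $y\in\G$ with $y\ge y_0$.
\end{proof}

\subsection{Fast particles}
For $y\in\G$ there is an equilibrium $\E^*\ge\E$ with velocity $V$, temperature $\Theta$ and densities $N_i^*$ such that
\begin{equation}\label{star}
N_i^*\ge e^{-C\beta},\qquad N^*-N\le e^{-\beta},\qquad\text{where }N^*=\textstyle\sum N_i^*.
\end{equation}
In the inert model add $e^{-\beta}/4$ to each $N_i$. In the fast model put $\varkappa^2=(\mu_{34}/\mu_{12})^{3/2}e^{-\beta\Delta E}$. By \eqref{mal} we can write
\[
(N_1,N_2,N_3,N_4)=(s_1t_1,\ s_2t_2,\ \varkappa s_1t_2,\ \varkappa s_2t_1),\qquad s_1+s_2=1,\quad t_1+t_2\le e^{C\beta},
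\]
with positive $s_j,t_j$. Add $e^{-C'\beta}$ to these four numbers, with $C'$ large.

The first component $U_{i,1}$ of $U_i$ is bounded on $[0,\infty)$. In the fast model this follows from Lemma \ref{alg}(1). In the inert model each flux $j_i=n^{(i)}U^{(i)}_1$ is constant and $|j_iU_1^{(i)}|\le CP$. So $U_1^{(i)}$ is zero or bounded, and \eqref{aap} applies.

Fix $R\ge1+2\sup|U_{i,1}|$ so large that, for $y\in\G$ and $|v_1|>R$,
\begin{equation}\label{R}
|v-V|^2\ge\tfrac{19}{20}|v|^2,\qquad-\log\E^*\le\tfrac{11}{10}\beta W .
\end{equation}
Let $\X$ be a family of Maxwellians with densities at most $2N$, velocities $V+o(1)$ and temperatures $(1+o(1))\Theta$. For large $y\in\G$ and $|v_1|>R$, \eqref{R} and \eqref{young} give
\begin{equation}\label{hot}
\X\le e^{-\frac9{10}\beta W},\qquad\tfrac78\beta Wf\le h(g|\X)+b\log^-\X+e^{-\beta W/40}.
\end{equation}
Define
\[
q_\pm=\av{1_{\pm v_1>R}\,|v_1|Wf},\qquad e_\pm=\av{1_{\pm v_1>R}\,aWf}.
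\]
The equation gives $q_+'\ge-e_+$, and clearly $e_+\le a_+q_+$.

\begin{lemma}\label{tail}
For $y\ge Y_0$,
\begin{equation}\label{q}
q_+(y)\le C\int_y^\infty\Big(\frac DB+e^{-cB}\Big)dz .
\end{equation}
Moreover $q_-\to0$, $g\le C$ for $|v_1|>R$, and $\av{1_{|v_1|>R}|v_1||\eta(g)|}\to0$.
\end{lemma}
\begin{proof}
By \eqref{hot} with $\X=\E$, we have $e_++e_-\le C(D/B+e^{-cB})$ on $\G$. For $v_1>R$, the set $\G$ fills at least half of $[y,y+v_1]$. So \eqref{down} gives $v_1f(y,v)\le C\int_{\G\cap[y,\infty)}f(z,v)\,dz$, which proves \eqref{q}. For $-y/2\le v_1<-R$ argue in the same way on $[y-|v_1|,y]$, and for $v_1<-y/2$ compare with $f(0,v)$. For large $y$ this gives
\[
q_-(y)\le C\int_{\G\cap[y/2,y]}e_-\,dz+C\av{1_{v_1<-y/2}|v_1|Wf(0)}\longrightarrow0 .
\]

For $|v_1|>R$ and every $y\ge0$ we have $\M_i\le Cn_iT_i^{-3/2}e^{-c/T_i}\le Cn_i\min(1,T_i)$. If $D>N/8$, this is at most $CD$. Otherwise $n_iT_i\le C\av{|v-V|^2\M}\le C$ by Lemma \ref{close}. Thus \eqref{ker} gives $g\le C+C\int_0^\infty D\,dz\le C$.

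Consequently $|\eta(g)|\le(C+tW)g+e^{-tW}$ for $|v_1|>R$ and every $t>0$. Integrate against $|v_1|$, let $y\to\infty$, and then let $t\to\infty$.
\end{proof}

\subsection{The fluxes vanish}
By \eqref{sig} and \eqref{Lam}, $\sigma$ is integrable. Put $Z(y)=\int_y^\infty\sigma\,dz$.

\begin{lemma}\label{flux}
We have $\av{v_1\phi f}=0$ for every collision invariant with $\alpha_1'=0$. On $\G$ we have $N|V_1|\le C\sqrt D$ and $H=Z$.
\end{lemma}
\begin{proof}
The bound $|\eta(g)|\le h(g|\E)+g|\log\E|+\E$ shows that $\eta(g)$ is integrable over bounded intervals in $y$. With Lemma \ref{tail}, it also shows that $H$ is finite on $\G$. So we may integrate the equation for $\eta(g)$ between two points of $\G$. This gives $H=H_\infty+Z$ on $\G$ for some finite constant $H_\infty$.

By \eqref{B}, $\log N\le C\sqrt y$ on $\G$. Since $D$ is integrable, there are points $y_k\in\G$ with $y_k\to\infty$ and $\sqrt D\log N\to0$. We work at these points.

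Let $\E^\sharp$ be obtained from $\E$ by adding $1/N$ to each density. Then $\av{h(g|\E^\sharp)}\le D^\sharp:=D+4/N$ and $|\log\E^\sharp|\le C\varphi\log N$. Apply \eqref{young2} with $\psi=1_{|v_1|\le R}|v_1|\varphi$ and $t=c\sqrt{D^\sharp}$. Since $N\Theta\le C$, it gives $\av{\psi|g-\E^\sharp|}\le C\sqrt{D^\sharp}$. For $|v_1|\le R$ we use
\[
\eta(g)=\eta(\E^\sharp)+(g-\E^\sharp)\log\E^\sharp+h(g|\E^\sharp),
\]
and for $|v_1|>R$ we use Lemma \ref{tail} and \eqref{hot}. The result is
\begin{equation}\label{Hk}
H=\av{v_1\eta(\E^\sharp)}+o(1)=V_1\av{\eta(\E^\sharp)}+o(1),\qquad\av{\eta(\E^\sharp)}\asymp N\log N .
\end{equation}
Since $H(y_k)$ is bounded, $NV_1\to0$ along $y_k$.

If $\alpha_1'=0$, then $\av{v_1\phi\E}=O(N|V_1|)\to0$. For $|v_1|\le R$ we have $|v_1\phi|\le C\sqrt\Theta\,\varphi$. Hence \eqref{good} gives
\[
\av{|v_1\phi||f-\E|}\le C\sqrt D+C(q_++q_-)+o(1)\longrightarrow0 .
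\]
So the constant $\av{v_1\phi f}$ is zero. The case $\phi=1$ gives $N|V_1|\le\av{|v_1||f-\E|}\le C\sqrt D$ on all of $\G$. Returning to \eqref{Hk}, we find $H(y_k)\to0$, that is, $H_\infty=0$.
\end{proof}

\begin{lemma}\label{two}
We have $D\le C\sigma$ almost everywhere on $[Y_0,\infty)$. On $\G$,
\begin{equation}\label{key}
Be_+\le\tfrac65\sigma+Ce^{-cB},\qquad Z\le C\sigma+\tfrac65Bq_++Ce^{-cB}.
\end{equation}
\end{lemma}
\begin{proof}
We first check that \eqref{hot} applies to $\X=\A$. This is clear in the fast model. In the inert model, Lemma \ref{flux} gives $U_1^{(i)}=0$ for all $i$, and hence $U_{i,1}=0$. So each $\int v_1^2f_i\,dv$ is a positive constant. By \eqref{good} and \eqref{v1}, $N_i\asymp N$ on $\G$. Then \eqref{good} gives $|U^{(i)}-V|^2=o(\Theta)$ and $T^{(i)}=(1+o(1))\Theta$.

It follows that $\Lambda\le C\av b\log N=o(1)D$ on $\G$, so \eqref{sig} gives $D\le C\sigma$ there. Off $\G$ the same conclusion follows from \eqref{sig}, \eqref{Lam}, $D>1$ and $\omega\to0$. By \eqref{hot} and \eqref{sig},
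\[
\tfrac78\beta e_+\le(1+o(1))\sigma+Ce^{-c\beta}\qquad\text{on }\G .
\]
This proves the first inequality in \eqref{key}, because $\frac87<\frac65$.

Next, $\log\E^*$ is a collision invariant with $\alpha'=\beta V$. By Lemma \ref{flux}, $\av{v_1f\log\E^*}=\beta V_1P$. Since $\av{v_1\E^*}=N^*V_1$, we obtain
\[
Z=H=\av{v_1(h(g|\E^*)-b\log\E^*)}+\beta V_1(P-N^*\Theta).
\]
The last term is at most $C(D+e^{-\beta})$, by Lemma \ref{flux}, \eqref{good} and \eqref{star}. For $v_1<0$ we have $b=0$, so the integrand is nonpositive. Since $h(g|\E^*)\le h(g|\E)+\E^*-\E$, the region $0<v_1\le R$ contributes at most $R(D+e^{-\beta})$. For $v_1>R$, Lemma \ref{tail}, \eqref{R} and \eqref{hot} give
\[
h(g|\E^*)-b\log\E^*=\eta(g)-f\log\E^*+\E^*\le Cg+\tfrac{11}{10}\beta Wf+e^{-\frac9{10}\beta W}.
\]
This region contributes at most $\frac65Bq_++Ce^{-cB}$ for large $y$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{main}]
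On $[Y_0,\infty)$ the function $Z$ is nonincreasing and tends to zero. It is positive, since otherwise \eqref{B} would make $B$ eventually constant. So
\[
\Pi=\frac{Z^2}{\max\{q_+,\ 3Z/(4B)\}}=\min\Big\{\frac{Z^2}{q_+},\ \frac43BZ\Big\}
\]
is positive and locally absolutely continuous.\smallskip

\noindent(1) \emph{$\Pi$ tends to infinity.} For $y\le z\le y+1/Z(y)$, \eqref{B} and $D\le C\sigma$ give
\[
|\log B(z)-\log B(y)|\le C\big(\sqrt{(z-y)Z(y)}+Z(y)\big)\le C .
\]
Therefore $\int_y^\infty dz/B\ge c/(B(y)Z(y))$. The left side tends to zero, so $BZ\to\infty$. In particular $\sup_{z\ge y}1/B(z)=o(Z(y))$. Inserting this and $e^{-cB}\le CB^{-3}$ into \eqref{q}, we get $q_+=o(Z^2)$. Thus $\Pi\to\infty$.\smallskip

\noindent(2) \emph{$\Pi$ is bounded.} We show that $(\log\Pi)'\le C/B$ for almost every large $y$. Off $\G$ we have $\sigma\ge c$, so $\sigma/Z\to\infty$ there.

Suppose first that $Bq_+\ge\frac34Z$. Then $(\log\Pi)'\le-2\sigma/Z+e_+/q_+$. Off $\G$ this is negative, because $e_+/q_+\le a_+$. On $\G$, the first inequality in \eqref{key} and $BZ\ge1$ give
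\[
\frac{e_+}{q_+}\le\frac85\,\frac\sigma Z+\frac{Ce^{-cB}}Z\le\frac{2\sigma}Z+\frac CB .
\]

Suppose now that $Bq_+<\frac34Z$. Then $(\log\Pi)'\le-\sigma/Z+C(\sqrt\sigma+\sigma)$. On $\G$, the second inequality in \eqref{key} gives $Z\le C\sigma+\frac9{10}Z+o(Z)$, so $Z\le C\sigma$. The last bound also holds off $\G$. Hence $\sqrt\sigma+\sigma\le C\sqrt Z\cdot\sigma/Z$, and $(\log\Pi)'\le0$ for large $y$.\smallskip

Since $1/B$ is integrable, $\Pi$ is bounded, which contradicts (1). So $\ell\le C$, and Lemma \ref{loc} completes the proof.
\end{proof}

\section{Fixed point set-up}
We return to the original normalization. Let $\K'$ be a compact subset of the domain of the model, and let $\w\in C([0,1];\K')$. Compute $\nu_i$ and $\M_i$ from $\w$. Let $\Psi(t,\w)$ be the right side of \eqref{mild} with $1/\tau$ replaced by $t\ge0$, and put
\[
\Phi(t,\w)=\w[\Psi(t,\w)] .
\]
For $t>0$, fixed points of $\Phi(t,\cdot)$ correspond to mild solutions with moments in $\K'$. Also $\Phi(0,\cdot)\equiv\w[f_{LR}]$.

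\begin{lemma}\label{map}
Let $G=f_{LR}+e^{-c|v|^2}$. With constants depending on $\K'$, we have $0\le\Psi\le CG$ and
\begin{align}
|\Psi(t,\w)(x)-\Psi(t,\w)(x')|&\le C\min(1,t|x-x'|/|v_1|)\,G,\label{equi}\\
|\Psi(t,\w)-\Psi(t,\w')|&\le C\min(1,t/|v_1|)\,G\,\|\w-\w'\|_\infty .\label{lip}
\end{align}
The map $\Phi$ is continuous and compact into $C([0,1];\R^{20})$ for $t$ in a bounded interval. In the slow model this holds jointly in $\kappa$, over any compact interval on which $\K'$ lies in the domain.
\end{lemma}
\begin{proof}
The parameters are smooth on the domain. So on $\K'$ we have $c\le\nu_i\le C$ and $\M_i\le Ce^{-c|v|^2}$, and $\nu_i$ and $e^{c|v|^2}\M_i$ are Lipschitz in $(\w,\kappa)$ uniformly in $v$. This gives $\Psi\le CG$, and the equation then gives \eqref{equi}. For two sets of arguments, $\Psi-\Psi'$ has zero inflow and solves
\[
v_1\partial_x(\Psi-\Psi')+t\nu(\Psi-\Psi')=t\nu\M-t'\nu'\M'-(t\nu-t'\nu')\Psi' .
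\]
Integrating along $x$ gives \eqref{lip} when $t=t'$ and $\kappa=\kappa'$. In general it gives continuity, by dominated convergence. Compactness follows from \eqref{equi} and the Arzel\`a--Ascoli theorem.
\end{proof}

\begin{proof}[Proof of existence in Theorems \ref{Tslow} and \ref{Tfast}]
Fix $\tau_0>0$. Let $X=C([0,1];\R^{20})$ if (F) holds. Otherwise let $X$ be the closed subspace on which all vertical momenta vanish; by (V), $\Phi$ preserves it. Choose a bounded open set $\mathcal V$ with $\overline{\mathcal V}\subset\cO$ that contains $\w[f_{LR}]$ and the compact set of Proposition \ref{main}. Put
\[
\Omega=\{\w\in X:\w([0,1])\subset\mathcal V\}.
\]

For the fast and the inert model, Proposition \ref{main} shows that $\Phi(t,\cdot)$ has no fixed point on $\partial\Omega$ for $0\le t\le1/\tau_0$. For small $\kappa$, the set $\overline{\mathcal V}$ lies in the domain of the slow model, by Lemma \ref{alg}(2) and continuity. There is $\epsilon>0$ such that this model also has no fixed point on $\partial\Omega$ for $\kappa<\epsilon$ and $0\le t\le1/\tau_0$. Otherwise Lemma \ref{map} would give, as $\kappa\to0$, a fixed point of the inert model on $\partial\Omega$.

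The Leray--Schauder degree is invariant under compact homotopies without fixed points on the boundary, and a nonzero degree gives a fixed point \cite[Chapter 2]{De}. At $t=0$ the map is constant with value in $\Omega$, so the degree of $I-\Phi(t,\cdot)$ is one for all $t\le1/\tau_0$. Take $t=1/\tau$.
\end{proof}

\section{$\Phi$ is contractive for large $\tau$}
\begin{proof}[Proof of Theorem \ref{Trare}]
Take $\K'=\K$ and put $\varrho(t)=\sum_i\int\min(1,t/|v_1|)(1+|v|^2)G_i\,dv$. By dominated convergence, $\varrho(t)\to0$ as $t\to0$. From \eqref{equi} with $x'=x_v$, and from \eqref{lip},
\[
\|\Phi(t,\w)-\w[f_{LR}]\|_\infty\le C\varrho(t),\qquad\|\Phi(t,\w)-\Phi(t,\w')\|_\infty\le C\varrho(t)\|\w-\w'\|_\infty .
\]
So for small $t$, the map $\Phi(t,\cdot)$ is a contraction of $C([0,1];\K)$ into itself. A mild solution with moments in $\K$ has continuous moments, so it corresponds to the unique fixed point.
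\end{proof}

\begin{proof}[End of the proof of Theorem \ref{Tfast}]
Under (V), no mild solution of the fast model has vertical flow. Indeed, let $j\in\{2,3\}$. Then $\int v_jb_i\,dv=0$. Since the kernel in \eqref{ker} depends on $v$ only through $v_1$, we also have $|\int v_jg_i\,dv|\le\|\tilde U_j\|_\infty\int g_i\,dv$. At a maximum point of $|\tilde U_j|$, the definition of $\tilde U$ gives
\[
\|\tilde U_j\|_\infty\sum\nu_im_i\int f_i\,dv\le\|\tilde U_j\|_\infty\sum\nu_im_i\int g_i\,dv .
\]
As $b\not\equiv0$, this forces $\tilde U_j=0$, and then $\int v_jf_i\,dv=0$.

So Proposition \ref{main} applies to all mild solutions, under either (F) or (V). For uniqueness, take its compact set for $\tau_0=1$, enlarge it to contain a neighborhood of $\w[f_{LR}]$, and apply Theorem \ref{Trare}.
\end{proof}

\section{Loss of positivity in the slow model}
\begin{proof}[Proof of Theorem \ref{Tneg}]
We show that $T_3<0$ for all moments within the stated bounds. Constants depend on $K$ and the physical constants, but not on $\kappa$, $\theta$ or $\delta\le1$.

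From $\Gamma(\frac32,\zeta)e^\zeta=\int_0^\infty\sqrt{\zeta+s}\,e^{-s}ds$ we get
\[
\sqrt\zeta\le\Gamma(\tfrac32,\zeta)e^\zeta\le\sqrt\zeta\Big(1+\frac1{2\zeta}\Big),\qquad\text{and hence}\qquad T\le\varepsilon_3-\tfrac12m_3|U|^2\le\tfrac32T .
\]
The total kinetic energy is comparable to $\theta$, and all densities are comparable to one. Therefore
\[
\varepsilon_3\asymp\theta,\qquad T\le C\theta,\qquad|J_3|\le C\theta,\qquad\cS_+\le C\kappa,\qquad\cS_-\ge c\kappa\theta^{-1/2}.
\]
Fix $\delta$ so small that $W^{(3)}/n^{(3)}\le\varepsilon_3/2$. By \eqref{slow},
\[
\tfrac32\nu_3n_3T_3\le W^{(3)}\sum_j\nu_{3j}n^{(j)}+J_3+\cS_+\varepsilon_3+\cS_-\Big(\frac{W^{(3)}}{n^{(3)}}-\varepsilon_3\Big)\le C(1+\kappa)\theta-c\kappa\sqrt\theta .
\]
This is negative for small $\theta$. So these moments lie outside the domain of the model.
\end{proof}

\end{document}
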